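\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GLt}{\widetilde{GL}{}_2^+(\R)}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\phi}{\varphi}
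\renewcommand{\epsilon}{\varepsilon}

\title{Displacement, Mass Growth and Entropy of Auto-equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the eventual displacement of an exact auto-equivalence on the space of
stability conditions, and on its quotient by $\CC$, under a hypothesis which holds on a
component of the stability space of every smooth projective variety. The formula fails
for general triangulated categories, but the action of the auto-equivalence group is
always proper modulo its kernel. We also construct stability conditions on abelian
threefolds for which mass growth is one third of entropy. These have no mass--Hom bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An exact auto-equivalence $\alpha$ of a triangulated category $\D$ has three natural
rates of growth. The \emph{entropy} $h_t(\alpha)$ of Dimitrov, Haiden, Katzarkov and
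Kontsevich \cite{DHKK} counts the shifts of a split generator $G$ needed to build
$\alpha^nG$. The \emph{mass growth} $h_{\sigma,t}(\alpha)$, proposed in \cite{DHKK} and
developed by Ikeda \cite{Ike}, measures the objects $\alpha^nE$ in a stability condition
$\sigma$. The \emph{eventual displacement} $d(\alpha)=\lim d(\sigma,\alpha^n\sigma)/n$
is the speed of an orbit in the stability space $\Stab_\Lambda(\D)$. For a pseudo-Anosov
map of a surface the corresponding quantities are the topological entropy, the growth
rate of lengths of curves and the Teichm\"uller translation length, and all three agree.
We ask how much of this agreement survives for categories.

Ikeda proved that $h_{\sigma,t}(\alpha)\leq h_t(\alpha)$, with equality if the component
of $\sigma$ contains an algebraic stability condition. Woolf
\cite[Proposition 4.6]{Woo} proved that
\begin{equation}\label{woolf}
d(\alpha)\geq\max\{h_{\sigma,0}(\alpha),\,|\phi^\pm_\sigma(\alpha)|\},
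\end{equation}
where $\phi^\pm_\sigma(\alpha)$ are the extreme rates of phase growth, and stated that
equality holds under the same hypothesis. He also bounded from below the eventual
displacement $d(\overline\alpha)$ on $\Stab_\Lambda(\D)/\CC$. An algebraic stability
condition exists only if $K(\D)$ is free of finite rank, which excludes complex K3
surfaces and abelian varieties, for instance. Beyond this case, Kikuta \cite{Kik} and
Barbacovi and Kim \cite{BK} computed $d(\overline\alpha)$ for auto-equivalences
preserving a $\GLt$-orbit. Yoshida \cite{Yos} recently proved that mass growth equals
entropy on a smooth projective variety whenever $\sigma$ has a \emph{mass--Hom bound}.
Halpern-Leistner and Robotis \cite{HLR} conjectured that every stability condition on a
smooth and proper category has such a bound. This is known on a distinguished component
for each projective variety \cite{LLL}.

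Our first result determines both displacements. We show that always
\begin{align}
d(\alpha)&\geq\max\left\{h_{\sigma,0}(\alpha),\,h_{\sigma,0}(\alpha^{-1}),\,
 |\phi^\pm_\sigma(\alpha)|\right\},\label{main1}\\
d(\overline\alpha)&\geq\tfrac12\max\left\{h_{\sigma,0}(\alpha)+h_{\sigma,0}(\alpha^{-1}),\,
 \phi^+_\sigma(\alpha)-\phi^-_\sigma(\alpha)\right\},\label{main2}
\end{align}
and that both are equalities when $\sigma$ is \emph{linearly generated}, meaning that
objects of the heart can be built from a fixed object in a number of steps proportional
to their mass (Theorem \ref{formula}). This covers the algebraic components, and all
stability conditions with a mass--Hom bound on smooth and proper categories. In
particular, on the distinguished component of \emph{any} smooth projective variety
\begin{equation}\label{main3}
d(\alpha)=\max\{h_0(\alpha),|\tau^\pm(\alpha)|\},\qquad
d(\overline\alpha)=\max\left\{h_0(\alpha),\frac{\tau^+(\alpha)-\tau^-(\alpha)}2\right\},
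\end{equation}
where $\tau^\pm(\alpha)$ are the shifting numbers. Equality in \eqref{main2} is new even
for algebraic components, where it was not expected \cite[Remark 4.18]{Woo}.

One would like equality with no hypothesis, but this is false. In Example
\ref{nonuniform} the right hand sides of \eqref{main1} and \eqref{main2} stay fixed while
the left hand sides become arbitrarily large. That example has a lattice $\Lambda$ of rank
two and no split generator, and in rank two a split generator is enough for equality
(Theorem \ref{formula} again). The term $h_{\sigma,0}(\alpha^{-1})$ is also necessary. In
Example \ref{species} the inequality \eqref{woolf} is strict for an algebraic stability
condition, so the equality stated in \cite{Woo} has to be read with this term added.

Woolf deduced from \eqref{woolf} that $\alpha$ generates a free and proper action if its
mass growth is non-zero. No growth condition is needed for this. Modulo the kernel of the
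action, the whole group of auto-equivalences preserving a component acts properly
discontinuously on it (Theorem \ref{proper}).

Our last result is that mass growth and entropy can differ, even on a smooth projective
variety. This answers a question going back to \cite{DHKK,Ike}, and recorded as open in
\cite{FF}. Let $X$ be a principally polarised abelian threefold of Picard rank one, and
let $\alpha$ be an auto-equivalence corresponding to a matrix in $SL_2(\Z)$ of spectral
radius $\lambda>1$. In Theorem \ref{threefold} we construct a numerical stability
condition $\sigma$, with the support property for a lattice of rank two, such that after
shifting $\alpha$
\[
d(\alpha)=h_{\sigma,0}(\alpha)=\log\lambda\qquad\text{whereas}\qquad
h_0(\alpha)=3\log\lambda .
\]
Thus \eqref{main3} fails on the component of $\sigma$. Moreover $\sigma$ has no mass--Hom
bound, which disproves the conjecture of \cite{HLR} as formulated there, for an arbitrary
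lattice. We find $\sigma$ at a corner of the boundary of the stability space described by
Bayer, Macr\`i and Stellari \cite{BMS}. The central charge at this corner kills two
irrational classes $e^{xH}$, but no object becomes massless.

Two questions remain open. We do not know whether a split generator suffices for equality
in \eqref{main1} and \eqref{main2} when $\Lambda$ has rank at least three. Nor do we
decide the mass--Hom conjecture, or the equality of mass growth and entropy, for stability
conditions with the support property on the whole numerical Grothendieck group.

Section \ref{background} fixes notation and proves two lemmas on slicings. Section
\ref{linear} introduces linear generation. Section \ref{displacement} treats displacement
and properness, and Section \ref{abelian} treats abelian threefolds.

\section{Entropy and Mass Growth}\label{background}

Throughout $\D$ is a non-zero triangulated category, auto-equivalences are exact, and
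suprema and infima over objects are taken over non-zero objects.

\subsection{Entropy}
Let $G$ be a split generator of $\D$. The \emph{complexity} $\delta_t(G,E)$ is the infimum
of $\sum_i e^{d_it}$ over all ways of writing $E$ as a summand of an iterated extension of
$G[d_1],\dots,G[d_n]$. The \emph{entropy} \cite{DHKK} and the \emph{shifting numbers}
\cite{FF} are
\[
h_t(\alpha)=\lim_{n\to\infty}\frac1n\log\delta_t(G,\alpha^nG)\qquad\text{and}\qquad
\tau^\pm(\alpha)=\lim_{t\to\pm\infty}\frac{h_t(\alpha)}t .
\]
We call $\D$ \emph{smooth and proper} if it is the perfect derived category of a smooth
and proper dg-algebra over a field $k$. An example is $\D^b(X)$ for a smooth projective
variety $X$. In this case functors are assumed to be $k$-linear, there is a Serre functor,
and $h_0(\alpha)=h_0(\alpha^{-1})$ by \cite[Lemma 2.11]{FFO}.

\subsection{Stability conditions}
Our conventions are those of \cite{Woo}. Fix a surjection $\nu\colon K(\D)\to\Lambda$ onto
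a lattice of finite rank. Then $\Stab_\Lambda(\D)$ denotes the set of stability conditions
$\sigma=(P,Z)$, in the sense of \cite{Bri}, whose charge factors through $\nu$ and which
have the \emph{support property}: $\|\nu(E)\|\leq C_\sigma|Z(E)|$ for semistable $E$. If
$E$ has Harder--Narasimhan factors $A_i\in P(\phi_i)$ we write $\phi^\pm_\sigma(E)$ for the
largest and smallest $\phi_i$, and set
\[
m_{\sigma,t}(E)=\sum_i|Z(A_i)|e^{\phi_it},\qquad m_\sigma(E)=m_{\sigma,0}(E).
\]
The support property gives $\|\nu(E)\|\leq C_\sigma m_\sigma(E)$ for all $E$. It also
implies that $\inf_Em_\sigma(E)>0$, so each $P(\phi)$ is a length category. The function
$m_{\sigma,t}$ is additive on direct sums and subadditive on exact triangles
\cite[Proposition 3.3]{Ike}. We call $\sigma$ \emph{algebraic} if its heart $P(0,1]$ is a
length category with finitely many simple objects.

The Bridgeland metric
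\[
d(\sigma,\tau)=\sup_E\max\left\{\left|\log\frac{m_\tau(E)}{m_\sigma(E)}\right|,\
|\phi^\pm_\tau(E)-\phi^\pm_\sigma(E)|\right\}
\]
is finite on each component. The charge map $\Stab_\Lambda(\D)\to\Hom(\Lambda,\CC)$ is a
local homeomorphism \cite{Bri}, and the locus on which a given object is stable is open,
see \cite[\S3]{BM}. An auto-equivalence which descends to an automorphism of $\Lambda$
acts isometrically by $\alpha\sigma=(\alpha P,Z\circ\alpha^{-1})$. This commutes with the
right action $\sigma\cdot g=(P\circ f,M^{-1}Z)$ of the elements $g=(M,f)$ of the universal
cover $\GLt$. An element $w$ of the subgroup $\CC$ lowers all phases by $\Re w$ and
multiplies all masses by $e^{\pi\Im w}$.

\begin{lemma}\label{onesided}
For any stability conditions $\sigma$ and $\tau$,
\[
\sup_E\left(\phi^+_\tau(E)-\phi^+_\sigma(E)\right)
=\sup_E\left(\phi^-_\tau(E)-\phi^-_\sigma(E)\right).
\]
\end{lemma}
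\begin{proof}
The left side is at most $c$ if and only if
$P_\sigma(-\infty,\phi]\subset P_\tau(-\infty,\phi+c]$ for all $\phi$. Taking orthogonals,
this is equivalent to $P_\tau(\phi+c,\infty)\subset P_\sigma(\phi,\infty)$ for all $\phi$,
which says that the right side is at most $c$.
\end{proof}

The next lemma is a known sharpening of \cite[Lemma 6.4]{Bri}, compare \cite[\S4]{FLZ}.

\begin{lemma}\label{rigid}
Suppose $\sigma$ and $\tau$ have the same charge $Z$, and that
$P_\tau(\phi)\subset P_\sigma[\phi-1,\phi+1]$ for all $\phi$. Then $\sigma=\tau$.
\end{lemma}
\begin{proof}
The hypothesis gives $\phi^+_\sigma\leq\phi^+_\tau+1$ and
$\phi^-_\tau\leq\phi^-_\sigma+1$, so $|\phi^\pm_\sigma-\phi^\pm_\tau|\leq1$ by Lemma
\ref{onesided}. Let $E\in P_\tau(\phi)$ and suppose that $\theta=\phi^+_\sigma(E)>\phi$.
There is a triangle $A\to E\to B$ with $0\neq A\in P_\sigma(\theta)$ and
$B\in P_\sigma(-\infty,\theta)$. Both $B[-1]$ and $E$ lie in $P_\tau(-\infty,\theta)$, so
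$A\in P_\tau[\theta-1,\theta)$. This contradicts $Z(A)\in\R_{>0}e^{i\pi\theta}$. Dually
$\phi^-_\sigma(E)\geq\phi$. Hence $P_\tau(\phi)\subset P_\sigma(\phi)$ for all $\phi$, and
the slicings coincide.
\end{proof}

\subsection{Mass growth}
Following \cite{Ike} and \cite{Woo}, set
\begin{gather*}
h_{\sigma,t}(\alpha)=\sup_E\limsup_{n\to\infty}\frac1n\log m_{\sigma,t}(\alpha^nE),\\
\phi^+_\sigma(\alpha)=\sup_E\limsup_{n\to\infty}\frac{\phi^+_\sigma(\alpha^nE)}n,\qquad
\phi^-_\sigma(\alpha)=\inf_E\liminf_{n\to\infty}\frac{\phi^-_\sigma(\alpha^nE)}n .
\end{gather*}
These depend only on the component of $\sigma$, and
$\phi^\pm_\sigma(\alpha)=\lim_{t\to\pm\infty}h_{\sigma,t}(\alpha)/t$ when
$h_{\sigma,0}(\alpha)$ is finite \cite[Proposition 3.2]{Woo}. By
\cite[Theorem 3.5 and Proposition 3.11]{Ike},
\begin{equation}\label{ikeda}
h_{\sigma,t}(\alpha)\leq h_t(\alpha)<\infty\qquad\text{and}\qquad
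\log\rho(\alpha|_\Lambda)\leq h_{\sigma,0}(\alpha).
\end{equation}
The first holds when $\D$ has a split generator, and the second, in which $\rho$ is the
spectral radius, when $\alpha$ descends to $\Lambda$.

\section{Linear Bounds for Complexity}\label{linear}

Let $\ell_G(E)$ be the least $n$ such that $E$ is a summand of an iterated extension of $n$
unshifted copies of $G$, or $\infty$ if there is none. Adding complementary summands to
the outer terms of an exact triangle shows that $\ell_G$ is subadditive on triangles.

\begin{definition}
A stability condition $\sigma$ is \emph{linearly generated} if there are an object $G$ and
a constant $C$ such that $\ell_G(E)\leq Cm_\sigma(E)$ for all $E\in P(0,1]$.
\end{definition}

Any object $E$ is an iterated extension of objects $E_j[j]$ with $E_j\in P(0,1]$, and
$m_\sigma(E)=\sum_jm_\sigma(E_j)$. So when $\sigma$ is linearly generated
\begin{equation}\label{tower}
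\parbox{0.8\textwidth}{$E$ is a summand of an iterated extension of shifts of $G$, in
which $G[j]$ occurs at most $Cm_\sigma(E_j)$ times.}
\end{equation}
In particular $G$ is a split generator.

When $\D$ is smooth and proper, $\sigma$ has a \emph{mass--Hom bound} \cite{HLR} if for
each object $F$ there is a constant $C_F$ with $\dim\Hom(F,E)\leq C_Fm_\sigma(E)$ for all
$E$.

\begin{proposition}\label{criteria}
\leavevmode
\begin{enumerate}
\item If $\sigma$ is linearly generated then so is every stability condition in its
component.
\item Algebraic stability conditions are linearly generated.
\item If $\D$ is smooth and proper then $\sigma$ is linearly generated if and only if it
has a mass--Hom bound.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $N\geq d(\sigma,\tau)$ be an integer and $G'=\bigoplus_{|j|\leq N}G[j]$. If
$E\in P_\tau(0,1]$ then $E_j=0$ for $|j|>N$. Hence
$\ell_{G'}(E)\leq Cm_\sigma(E)\leq Ce^Nm_\tau(E)$ by \eqref{tower}.

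(2) Let $G$ be the sum of the simple objects of the heart. Some real linear form $l$ on
$\CC$ is at least $1$ on each of their charges. For $E$ in the heart, $\ell_G(E)$ is at
most the length of $E$, which is at most $l(Z(E))\leq\|l\|\,m_\sigma(E)$.

(3) If $\sigma$ is linearly generated then \eqref{tower} gives a mass--Hom bound with
$C_F=C\max_j\dim\Hom(F,G[j])$. For the converse let $A$ be the dg-algebra. By smoothness
the diagonal bimodule is a summand of an iterated extension of finitely many bimodules
$(A\otimes_kA)[d_i]$. Tensoring with $E$ shows that $E$ is a summand of an iterated
extension of the objects
\[
E\otimes_kA[d_i]\cong\bigoplus_j\Hom(A,E[j])\otimes_kA[d_i-j].
\]
Let $E\in P(0,1]$ and let $\mathsf S$ be the Serre functor. The space
$\Hom(A,E[j])\cong\Hom(E[j],\mathsf SA)^*$ vanishes unless
$\phi^-_\sigma(A)-1\leq j<\phi^+_\sigma(\mathsf SA)$, and its dimension is at most
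$C_Am_\sigma(E)$. So we may take $G$ to be the sum of the $A[d_i-j]$ with $j$ in this
finite range.
\end{proof}

The use of the diagonal in (3) is borrowed from the comparison of complexity with
dimensions of Hom spaces in \cite[\S2]{DHKK}. The following consequence is due to Ikeda
\cite{Ike} for algebraic components, and to Yoshida \cite[\S2]{Yos} for smooth projective
varieties.

\begin{lemma}\label{entropy}
If $\sigma$ is linearly generated then $h_{\sigma,t}(\alpha)=h_t(\alpha)$ for all $t$, and
hence $\phi^\pm_\sigma(\alpha)=\tau^\pm(\alpha)$.
\end{lemma}
\begin{proof}
By \eqref{tower},
$\delta_t(G,E)\leq C\sum_jm_\sigma(E_j)e^{jt}\leq Ce^{|t|}m_{\sigma,t}(E)$. Take
$E=\alpha^nG$ and combine the result with \eqref{ikeda}.
\end{proof}

\section{Displacement of Auto-equivalences}\label{displacement}

Fix a component $\Sigma$ of $\Stab_\Lambda(\D)$ and a point $\sigma\in\Sigma$. Let
$\Aut^\circ_\Lambda(\D)$ be the group of auto-equivalences which descend to automorphisms
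of $\Lambda$ and preserve $\Sigma$. An element $\alpha$ of this group induces an isometry
$\overline\alpha$ of $\Sigma/\CC$ for the metric
$d(\overline\sigma,\overline\tau)=\inf_{w\in\CC}d(\sigma,\tau\cdot w)$.

\subsection{Eventual displacement}
We split the metric into one-sided parts. For any auto-equivalence $\alpha$ set
\[
\mu(\alpha)=\sup_E\log\frac{m_\sigma(\alpha E)}{m_\sigma(E)},\qquad
\psi(\alpha)=\sup_E\left(\phi^\pm_\sigma(\alpha E)-\phi^\pm_\sigma(E)\right).
\]
The choice of sign in $\psi$ is immaterial, by Lemma \ref{onesided} applied to
$\tau=\alpha^{-1}\sigma$. The corresponding infima are $-\mu(\alpha^{-1})$ and
$-\psi(\alpha^{-1})$. Both functions are subadditive under composition. So for
$\alpha\in\Aut^\circ_\Lambda(\D)$ Fekete's lemma provides limits
$\hat\mu(\alpha)=\lim\mu(\alpha^n)/n$ and $\hat\psi(\alpha)=\lim\psi(\alpha^n)/n$, of
absolute value at most $d(\sigma,\alpha\sigma)$.

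\begin{lemma}\label{split}
For $\alpha\in\Aut^\circ_\Lambda(\D)$ we have
\begin{align*}
d(\alpha)&=\max\{\hat\mu(\alpha),\,\hat\mu(\alpha^{-1}),\,
 \hat\psi(\alpha),\,\hat\psi(\alpha^{-1})\},\\
d(\overline\alpha)&=\tfrac12\max\{\hat\mu(\alpha)+\hat\mu(\alpha^{-1}),\,
 \hat\psi(\alpha)+\hat\psi(\alpha^{-1})\},
\end{align*}
and moreover
\begin{equation}\label{pointwise}
h_{\sigma,0}(\alpha^{\pm1})\leq\hat\mu(\alpha^{\pm1}),\qquad
\phi^+_\sigma(\alpha)\leq\hat\psi(\alpha),\qquad
-\phi^-_\sigma(\alpha)\leq\hat\psi(\alpha^{-1}).
\end{equation}
\end{lemma}
\begin{proof}
Consider the terms in the definition of
$d(\sigma,\alpha^{-1}\sigma)=d(\sigma,\alpha\sigma)$. The logarithms of the mass ratios
have closed convex hull $[-\mu(\alpha^{-1}),\mu(\alpha)]$, and the phase differences have
closed convex hull $[-\psi(\alpha^{-1}),\psi(\alpha)]$. Thus $d(\sigma,\alpha\sigma)$ is
the largest of $\mu(\alpha^{\pm1})$ and $\psi(\alpha^{\pm1})$. Acting on
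$\alpha^{-1}\sigma$ by $\CC$ translates the two intervals independently, and the distance
is least when both are centred at $0$. So
$d(\overline\sigma,\overline\alpha\,\overline\sigma)$ is half the length of the longer
one. Apply this to $\alpha^n$, divide by $n$ and pass to the limit.

The inequalities \eqref{pointwise} follow from
$m_\sigma(\alpha^{\pm n}E)\leq e^{\mu(\alpha^{\pm n})}m_\sigma(E)$ and
$-\psi(\alpha^{-n})\leq\phi^\pm_\sigma(\alpha^nE)-\phi^\pm_\sigma(E)\leq\psi(\alpha^n)$.
\end{proof}

Under linear generation a single object determines $\mu$ and $\psi$, and therefore all the
distances $d(\sigma,\alpha\sigma)$, up to an error independent of $\alpha$.

\begin{proposition}\label{coarse}
Suppose $\sigma$ is linearly generated by $G$ with constant $C$. Then every
auto-equivalence $\alpha$ satisfies
\begin{align*}
-\log m_\sigma(G)&\leq\mu(\alpha)-\log m_\sigma(\alpha G)\leq\log C,\\
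-\phi^+_\sigma(G)&\leq\psi(\alpha)-\phi^+_\sigma(\alpha G)\leq0,\\
\phi^-_\sigma(G)&\leq\psi(\alpha^{-1})+\phi^-_\sigma(\alpha G)\leq1.
\end{align*}
\end{proposition}
\begin{proof}
Recall that $\psi(\alpha^{-1})=\sup_E(\phi^-_\sigma(E)-\phi^-_\sigma(\alpha E))$. The
lower bounds come from taking $E=G$. By \eqref{tower}, $\alpha E$ is a summand of an
iterated extension of at most $Cm_\sigma(E)$ objects $\alpha G[j]$, each with
$\phi^-_\sigma(E)-1\leq j<\phi^+_\sigma(E)$. Hence
$m_\sigma(\alpha E)\leq Cm_\sigma(E)m_\sigma(\alpha G)$ and
\[
\phi^-_\sigma(\alpha G)+\phi^-_\sigma(E)-1\leq\phi^\pm_\sigma(\alpha E)
\leq\phi^+_\sigma(\alpha G)+\phi^+_\sigma(E).
\]
These are the upper bounds.
\end{proof}

We also need the following calculation, versions of which appear in \cite{Kik,Woo,BK}.

\begin{lemma}\label{affine}
Let $\alpha\in\Aut^\circ_\Lambda(\D)$. Suppose that $Z\colon\Lambda\otimes\R\to\CC$ is
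surjective and that $\alpha\sigma=\sigma\cdot(M,f)$. Then equality holds throughout
\eqref{pointwise}. Moreover $h_{\sigma,0}(\alpha^{\pm1})=\log\rho(M^{\pm1})$, and both
$\phi^\pm_\sigma(\alpha)$ equal the translation number $\theta$ of $f$.
\end{lemma}
\begin{proof}
We have $\alpha P(\phi)=P(f(\phi))$ and $Z(\alpha E)=MZ(E)$. So for $n\in\Z$
\[
|M^nZ(E)|\leq m_\sigma(\alpha^nE)\leq\|M^n\|\,m_\sigma(E),\qquad
\phi^\pm_\sigma(\alpha^nE)=f^n(\phi^\pm_\sigma(E)).
\]
The claims about masses follow because the $Z(E)$ span $\CC$. Those about phases follow
from the standard estimate $|f^n(\phi)-\phi-n\theta|\leq1$.
\end{proof}

\begin{theorem}\label{formula}
The inequalities \eqref{main1} and \eqref{main2} hold for every
$\alpha\in\Aut^\circ_\Lambda(\D)$. Both are equalities if either
\begin{enumerate}
\item $\sigma$ is linearly generated, or
\item $\D$ has a split generator and $\Lambda$ has rank at most two.
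\end{enumerate}
\end{theorem}
\begin{proof}
As $\phi^-_\sigma(\alpha)\leq\phi^+_\sigma(\alpha)$ we have
$\max|\phi^\pm_\sigma(\alpha)|=\max\{\phi^+_\sigma(\alpha),-\phi^-_\sigma(\alpha)\}$. So
the inequalities follow from Lemma \ref{split}, and it remains to prove equality in
\eqref{pointwise}. In case (1), Proposition \ref{coarse} gives
\[
\hat\mu(\alpha^{\pm1})=\lim_{n\to\infty}\frac{\log m_\sigma(\alpha^{\pm n}G)}n,\qquad
\hat\psi(\alpha^{\pm1})=\pm\lim_{n\to\infty}\frac{\phi^\pm_\sigma(\alpha^nG)}n .
\]
By definition these are at most $h_{\sigma,0}(\alpha^{\pm1})$ and
$\pm\phi^\pm_\sigma(\alpha)$ respectively.

In case (2), suppose first that the charge of some point of $\Sigma$ takes values in a
real line. Its heart is then a single slice $P(\phi)$, so is a length category. The
objects whose cohomology has only composition factors occurring in the cohomology of the
split generator form a thick subcategory, which must be $\D$. So there are finitely many
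simple objects, and we are in case (1) by Proposition \ref{criteria}. Otherwise every
charge on $\Sigma$ is an isomorphism $\Lambda\otimes\R\to\CC$. Then all $\GLt$-orbits in
$\Sigma$ are open, so there is only one, and Lemma \ref{affine} applies.
\end{proof}

\begin{corollary}
Suppose $\D$ is smooth and proper and $\sigma$ has a mass--Hom bound. Then \eqref{main3}
holds for every $\alpha\in\Aut^\circ_\Lambda(\D)$.
\end{corollary}
\begin{proof}
Combine Proposition \ref{criteria}, Lemma \ref{entropy} and Theorem \ref{formula} with the
identity $h_0(\alpha)=h_0(\alpha^{-1})$.
\end{proof}

\begin{example}[Projective varieties]
Each polarised smooth projective variety over a field has a non-empty distinguished
component of stability conditions, all of which have a mass--Hom bound
\cite[Theorem 1.3]{LLL}. They also have the support property for the whole numerical
Grothendieck group \cite{Che}. So \eqref{main3} holds on their component, both for the
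lattice used in \cite{LLL} and for the numerical Grothendieck group.
\end{example}

\subsection{Proper actions}
An action is \emph{properly discontinuous} if, for each compact set $B$, only finitely
many group elements $\gamma$ satisfy $\gamma B\cap B\neq\emptyset$. The next proof is
elementary and the result may be familiar to experts. Its deck transformation argument is
the one used for K3 surfaces in \cite{BriK3}.

\begin{theorem}\label{proper}
Let $\Gamma$ be the image of $\Aut^\circ_\Lambda(\D)$ in the isometry group of $\Sigma$.
Then $\Gamma$ acts properly discontinuously on $\Sigma$, and $\Gamma/\langle[1]\rangle$
acts properly discontinuously on $\Sigma/\CC$.
\end{theorem}
\begin{proof}
We claim that for $\sigma,\tau\in\Sigma$ only finitely many $\gamma\in\Gamma$ have
$d(\gamma\sigma,\tau)\leq1/2$. An auto-equivalence $\alpha$ representing such a $\gamma$
satisfies
\[
\|\nu(\alpha E)\|\leq C_\tau m_\tau(\alpha E)
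\leq C_\tau e^{1/2}m_{\alpha\sigma}(\alpha E)=C_\tau e^{1/2}m_\sigma(E).
\]
Letting $\nu(E)$ run through a basis shows that there are finitely many possibilities for
$\alpha|_\Lambda$. Suppose $\alpha$ and $\beta$ give the same one. Then $\alpha\sigma$ and
$\beta\sigma$ have the same charge and are at distance at most $1$, so they are equal by
Lemma \ref{rigid}. Thus $\beta^{-1}\alpha$ preserves all charges and has a fixed point.
Its fixed locus in $\Sigma$ is closed, and is open because the charge map is locally
injective. So $\alpha$ and $\beta$ have the same image in $\Gamma$, proving the claim. The
first statement follows on covering a compact set by finitely many balls of radius $1/4$.

Any compact subset of $\Sigma/\CC$ lies in the image of a compact set $B\subset\Sigma$.
Suppose $\gamma\sigma=\tau\cdot w$ with $\sigma,\tau\in B$. The function
$\sigma\mapsto\inf_Em_\sigma(E)$ is positive, continuous and $\Gamma$-invariant, and $w$
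multiplies it by $e^{\pi\Im w}$. So $|\Im w|$ is bounded in terms of $B$. After composing
$\gamma$ with a shift we may assume $0\leq\Re w\leq1$. Then $\gamma B$ meets a compact set
depending only on $B$, which leaves finitely many choices for $\gamma$.
\end{proof}

\begin{corollary}
The $\Z$-action on $\Sigma$ generated by $\alpha\in\Aut^\circ_\Lambda(\D)$ is free and
proper if and only if no positive power of $\alpha$ acts trivially on $\Sigma$. The action
on $\Sigma/\CC$ is free and proper if and only if no positive power acts on $\Sigma$ as a
shift.
\end{corollary}
\begin{proof}
The conditions are clearly necessary. They are sufficient because the stabilisers of a
properly discontinuous action are finite.
\end{proof}

\subsection{Strict inequalities}
We need a way to check that an auto-equivalence preserves a component. For a bounded heart
$\cH$ let $U(\cH)\subset\Stab_\Lambda(\D)$ be the set of stability conditions with
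$\cH\subset P(I)$ for some closed interval $I$ of length less than $1$. Note that
$\alpha U(\cH)=U(\alpha\cH)$ when $\alpha$ acts on $\Stab_\Lambda(\D)$.

\begin{lemma}\label{connected}
If $\cH$ is a length category and $U(\cH)\neq\emptyset$ then $U(\cH)$ is connected.
\end{lemma}
\begin{proof}
Rotating phases joins each point to the open subset $U'$ on which we can take
$I\subset(0,1)$. Points of $U'$ have heart $\cH$, so the charge map is an open embedding
on $U'$. By the support property each charge in the image satisfies
$\inf_S\Im Z(S)/\|\nu(S)\|>0$, where $S$ runs over the simple objects. Conversely such a
charge satisfies $\Im Z(E)\geq c\|\nu(E)\|$ on all of $\cH$, for some $c>0$. It has the
Harder--Narasimhan property because $\cH$ has finite length, and so defines a point of
$U'$. Hence the image is convex.
\end{proof}

\begin{example}[Growth which is not uniform]\label{nonuniform}
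Let $\D_N$ be the $2$-Calabi--Yau category of type $A_{N+1}$ over a field $k$. It has a
length heart whose simple objects $S_0,\dots,S_N$ are $2$-spherical, with
$\Hom^*(S_j,S_l)$ equal to $k[-1]$ for $|j-l|=1$ and to $0$ for $|j-l|>1$. The spherical
twists $T_j$ of \cite{ST} fit into triangles $\Hom^*(S_j,E)\otimes S_j\to E\to T_jE$.

Let $\D=\bigoplus_{N\geq1}\D_N$ and let $\cH$ be the sum of the hearts. For $p=0,1$ let
$\Psi_p$ act on each $\D_N$ as the product of the commuting twists $T_j$ with
$j\equiv p$ modulo $2$. The twists act on $K(\D_N)$ as reflections, so $\Psi_p^2$ acts
trivially on $K(\D)$. Set $\alpha=\Psi_0^2\Psi_1^2$. For an integer $R\geq1$ define
\[
\nu_R(S_j)=R^je_{j\bmod2}\in\Z e_0\oplus\Z e_1,
\]
and let $\Lambda$ be the image of $\nu_R$. Any choice of $Z(e_0),Z(e_1)\in\{i,-1\}$ gives
a stability condition with heart $\cH$, lying in $U(\cH)$. Let $\sigma_R$ be the one with
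$Z(e_0)=Z(e_1)=i$.

We first show that $\alpha$ preserves the component of $\sigma_R$. The simple objects of
$\Psi_p\cH$ are the $S_j[-1]$ with $j\equiv p$, and the $\Psi_pS_l$ with $l\not\equiv p$.
The latter lie in $\cH$ and have socle $S_l$, with quotient the sum of the neighbours of
$S_l$. Take $Z(e_p)=-1$ and $Z(e_{1-p})=i$. Each non-zero subobject of $\Psi_pS_l$ has
charge $R^l(i-c)$ with $0\leq c\leq2R$. So $\Psi_p\cH\subset P[0,1-\eta]$ for some
$\eta>0$, and $U(\Psi_p\cH)$ meets $U(\cH)$. Dually, taking $Z(e_p)=i$ and
$Z(e_{1-p})=-1$ and considering quotients gives $\Psi_p^{-1}\cH\subset P[1/2+\eta,3/2]$.
So $U(\Psi_p^{-1}\cH)$ also meets $U(\cH)$. Since $\Psi_p^2$ maps $U(\Psi_p^{-1}\cH)$ to
$U(\Psi_p\cH)$, it preserves the component by Lemma \ref{connected}.

The slicing of $\sigma_R$ does not depend on $R$, and on $\D_N$ its masses differ from
those of $\sigma_1$ by a factor of at most $R^N$. Each object involves finitely many
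$\D_N$. Hence $h_{\sigma_R,t}(\alpha^{\pm1})$ and $\phi^\pm_{\sigma_R}(\alpha)$ are
independent of $R$. So are the right hand sides of \eqref{main1} and \eqref{main2}, which
are finite by Theorem \ref{formula}.

Now let $\mathsf C_j\subset\D_N$ be the thick subcategory generated by $S_0,\dots,S_j$,
with $\mathsf C_{-1}=0$. Suppose that $E\in\mathsf C_j\setminus\mathsf C_{j-1}$, where
$j<N$, and that $p\equiv j+1$. We claim that
$\Psi_p^2E\in\mathsf C_{j+1}\setminus\mathsf C_j$. On the heart of $\mathsf C_j$ the
functor $\Hom^*(S_{j+1},-)$ is concentrated in degree one, where its dimension is the
multiplicity of $S_j$. Therefore $W=\Hom^*(S_{j+1},E)\neq0$. Since
$\Hom^*(S_{j+1},T_{j+1}E)=W[-1]$, the cone $Y$ of $E\to T_{j+1}^2E$ lies in a triangle
\[
W\otimes S_{j+1}[1]\to Y\to W\otimes S_{j+1}\to W\otimes S_{j+1}[2].
\]
As $W\not\cong W[2]$ we have $Y\neq0$, and so
$T_{j+1}^2E\in\mathsf C_{j+1}\setminus\mathsf C_j$. The twists $T_l$ with $l\geq j+3$ fix
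this object, and those with $l\leq j-1$ restrict to auto-equivalences of $\mathsf C_j$ and
of $\mathsf C_{j+1}$. This proves the claim.

It follows that in $\D_{2n}$ the cohomology of $\alpha^nS_0$ has $S_{2n}$ as a composition
factor. So $\alpha^nS_0$ has mass at least $R^{2n}$, while $S_0$ has mass $1$. Thus
$\hat\mu(\alpha)\geq2\log R$. Also $\hat\mu(\alpha^{-1})\geq0$, because masses are bounded
below. Lemma \ref{split} now gives
\[
d(\alpha)\geq2\log R\qquad\text{and}\qquad d(\overline\alpha)\geq\log R .
\]
For large $R$ both \eqref{main1} and \eqref{main2} are strict. Indeed, no function of the
mass growths of $\alpha$ and $\alpha^{-1}$ bounds the displacement from above.
\end{example}

\begin{example}[Growth which is not symmetric]\label{species}
Let $F_1,F_2,F_3$ be copies of the field $k(x)$. Consider the species with arrows $1\to2$,
$2\to3$ and $1\to3$, each carrying the bimodule $k(x)$. All actions are the standard ones,
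except that $F_1$ acts on the last bimodule through $x\mapsto x^{12}$. Let $a_{jl}$ be the
dimension over $F_j$ of the bimodule joining $j$ and $l$, so that $a_{13}=12$ and the
others are $1$. Let $A$ be the tensor ring, arranged so that the arrows give the
irreducible maps between the indecomposable projectives $P_1,P_2,P_3$. It is hereditary
and artinian. Take $\cH=\operatorname{mod}A$, $\D=\D^b(\cH)$ and $\Lambda=K(\D)=\Z^3$.

The matrix $(a_{jl})$ is not symmetrisable, but the construction of reflection functors
\cite{DR} does not require this. Explicitly, let $B_l$ be the bimodule on $1\to l$, let
$B_l^*$ be its $F_l$-dual, and let $P_1'$ be the cokernel of the canonical injection
\[
P_1\to(B_2^*\otimes_{F_2}P_2)\oplus(B_3^*\otimes_{F_3}P_3).
\]
Each map from $P_1$ to $P_2$ or $P_3$ factors uniquely through this one. It follows that
$P_2\oplus P_3\oplus P_1'$ is a tilting module. Its endomorphism ring $A'$ is the tensor
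ring of the species obtained by reversing the arrows at $1$ and replacing $B_l$ by
$B_l^*$. The equivalence $\D^b(\operatorname{mod}A')\to\D$ sends the simple modules to
$S_1[1]$ and to the universal extensions of $S_2$ and $S_3$ by $S_1$. So it acts on $\Z^3$
as $s_1$, where $s_j(e_j)=-e_j$ and $s_j(e_l)=e_l+a_{jl}e_j$. Let $\cH'$ be the image of
$\operatorname{mod}A'$. If we give $S_1$ phase $1/2$ and $S_2,S_3$ phase $1$ then the three
simple objects of $\cH'$ lie in $P(1/2,3/2]$. So $U(\cH')$ meets $U(\cH)$.

For a finite field extension $F/F'$, both duals of the $(F,F')$-bimodule $F$ are isomorphic
to the $(F',F)$-bimodule $F$, and vice versa. Hence reflection does not change the
$a_{jl}$, and reflecting at $1$, $2$ and $3$ in turn returns the original species. We
obtain an auto-equivalence $\alpha$ of $\D$ acting on $\Z^3$ by
\[
s_1s_2s_3=\begin{pmatrix}13&12&-13\\2&0&-1\\1&1&-1\end{pmatrix}.
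\]
The characteristic polynomial $t^3-12t^2-23t+1$ has one root in each of the intervals
$(-2,-1)$, $(0,1/23)$ and $(13,14)$.

Let $\sigma$ be the algebraic stability condition with heart $\cH$ and $Z(S_j)=i$ for all
$j$. By Lemma \ref{connected}, $\alpha$ preserves its component. Since $\alpha\cH$ lies in
the extension closure of $\cH,\dots,\cH[3]$ we have $|\phi^\pm_\sigma(\alpha)|\leq3$.
Indecomposable objects of $\D$ are shifts of modules, so their masses are the
$\ell^1$-norms of their classes. Hence $h_{\sigma,0}(\alpha^{\pm1})$ is the logarithm of
the spectral radius of $\alpha^{\pm1}$ on $\Z^3$, and
\[
\max\{h_{\sigma,0}(\alpha),|\phi^\pm_\sigma(\alpha)|\}\leq3<\log23
<h_{\sigma,0}(\alpha^{-1})=d(\alpha).
\]
So \eqref{woolf} is strict. The proof of \cite[Proposition 4.6]{Woo} bounds the ratios
$m_{\alpha^n\sigma}(E)/m_\sigma(E)$ only from above. Applied to both $\alpha$ and
$\alpha^{-1}$, it gives equality in \eqref{main1} for algebraic components.
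\end{example}

\section{Mass Growth on Abelian Threefolds}\label{abelian}

Let $(X,H)$ be a principally polarised complex abelian threefold of Picard rank one, so
that $H^3=6$, and let $\D=\D^b(X)$. Write $\ch(E)=\sum_{j=0}^3v_j(E)H^j/j!$. The map
$v=(v_0,\dots,v_3)$ identifies the numerical Grothendieck group with $\Z^4$. For a
polynomial $p=\sum_jp_jx^j$ of degree at most three set
\[
\pair pE=\sum_jp_jv_j(E).
\]
In this way we identify charges on $\Z^4$ with complex polynomials of degree at most
three.

\subsection{A stability condition on the boundary}
Let $\mathcal Q$ be the set of quadratics $p=(x-c)^2-u^2$ with $c\in\R$ and $u>0$. Our
starting point is the following theorem.

\begin{theorem}[{\cite{MP,BMS,OPT}}]\label{bms}
For each $p\in\mathcal Q$ there is a bounded heart $\cA_p\subset\D$ with the following
properties. For real $a,b$ with $6a>u^2+3|b|u$, the heart $\cA_p$ and the charge
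\[
Z_p^{a,b}=-(x-c)^3+3b(x-c)^2+6a(x-c)+3ip
\]
define a point $\sigma_p^{a,b}\in\Stab_{\Z^4}(\D)$. The map
$(p,a,b,g)\mapsto\sigma_p^{a,b}\cdot g$, where $g\in\GLt$, is a homeomorphism onto a
component of $\Stab_{\Z^4}(\D)$. Every auto-equivalence preserves this component.
\end{theorem}

The description of the component is \cite[Theorem 8.2, Lemma 8.3 and Theorem 9.1]{BMS},
where our $(u,c)$ is called $(\alpha,\beta)$. Its invariance is proved in \cite{OPT}. It
also follows from \cite[\S4]{FLZ}, which shows that there is no other component.

For $\epsilon>0$ let $\sigma_{p,\epsilon}$ be the point with $b=0$ and
$6a=u^2+\epsilon$. Its charge is
\[
Z_{p,\epsilon}=(3i+c-x)\,p+\epsilon(x-c).
\]
We want to set $\epsilon=0$. Fix $q\in\mathcal Q$ with \emph{rational coefficients and
irrational roots}. Put $\nu_q(E)=(\pair qE,\pair{xq}E)$, and let $\Lambda_q\subset\Q^2$ be
the image of $\nu_q$, a lattice of rank two. The charge $Z_{q,0}$ factors through $\nu_q$
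and induces an isomorphism $\Lambda_q\otimes\R\to\CC$.

\begin{proposition}\label{corner}
The heart $\cA_q$ and the charge $Z_{q,0}$ define a stability condition
$\sigma_q\in\Stab_{\Lambda_q}(\D)$.
\end{proposition}
\begin{proof}
For $p\in\mathcal Q$ the function $\pair p-$ is non-negative on $\cA_p$. Let $\cT_p$ be
the Serre subcategory on which it vanishes. This is the slice $P(1)$ of each
$\sigma_{p,\epsilon}$, so it is a length category. For $E\in\cT_p$ and $\epsilon>0$ we
have $0\geq Z_{p,\epsilon}(E)=-\pair{xp}E+\epsilon\pair{x-c}E$. Therefore
\begin{equation}\label{weak}
\pair{xp}E\geq0\qquad\text{for all }p\in\mathcal Q\text{ and }E\in\cT_p .
\end{equation}

To see that $Z_{q,0}$ is a stability function we must show that \eqref{weak} is strict
when $p=q$ and $E\neq0$. If not, equality holds for some simple object $E$ of $\cT_q$,
that is for a $\sigma_{q,1}$-stable object of phase $1$. Write $v_j=v_j(E)$ and consider
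\[
q_y=q+y(v_0x-v_1)\qquad(y\in\R).
\]
For small $|y|$ we have $q_y\in\mathcal Q$, and by openness of stability $E$ is
$\sigma_{q_y,1}$-stable of phase close to $1$. Since $\pair{q_y}E=0$ its phase is exactly
$1$. So \eqref{weak} gives
\[
0\leq\pair{xq_y}E=y(v_0v_2-v_1^2)
\]
for small $y$ of either sign, whence $v_0v_2=v_1^2$. If $v_0\neq0$ then
$0=\pair qE=v_0\,q(v_1/v_0)$, which is impossible because $q$ has no rational root. So
$v_0=v_1=0$, and then $v_2=\pair qE=0$ and $v_3=\pair{xq}E=0$. This contradicts
$Z_{q,1}(E)\neq0$.

By \cite[Proposition 2.4]{Bri}, Harder--Narasimhan filtrations exist provided there is no
infinite chain of subobjects with strictly increasing phases, and no infinite chain of
quotients with strictly decreasing phases. Along either kind of chain $E_1,E_2,\dots$ the
numbers $\pair q{E_j}$ are non-negative, non-increasing and lie in a discrete group. So we
may assume they are constant. For subobjects this gives $E_j/E_{j+1}\in\cT_q$, so the
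phase of $E_{j+1}$ is at most that of $E_j$. For quotients, the kernels of $E_1\to E_j$
form an ascending chain in $\cT_q$. They lie in the largest subobject of $E_1$ belonging
to $\cT_q$, which exists by the Harder--Narasimhan property of $\sigma_{q,1}$. This
subobject has finite length, so the chain stabilises.

The support property holds because $Z_{q,0}$ is injective on $\Lambda_q\otimes\R$.
\end{proof}

\begin{lemma}\label{limit}
If $E$ is $\sigma_q$-semistable of phase $\phi$ then
$\phi^\pm_{\sigma_{q,\epsilon}}(E)\to\phi$ as $\epsilon\to0$.
\end{lemma}
\begin{proof}
We may assume $0<\phi\leq1$. If $\phi=1$ then $E\in\cT_q$ has phase $1$ for all
$\epsilon$. Otherwise $E$ has no non-zero subobject in $\cT_q$, so all its
$\sigma_{q,\epsilon}$-phases lie in $(0,1)$. The slope
$\kappa_\epsilon=-\Re Z_{q,\epsilon}/\Im Z_{q,\epsilon}$ satisfies
$\kappa_\epsilon=(1-\epsilon)\kappa_0+\epsilon\kappa_1$. Let $\kappa^+$ and $\kappa^-$ be
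the largest and smallest values of $\kappa_1$ on the $\sigma_{q,1}$-factors of $E$. For
$0<\epsilon<1$ let $F$ and $F'$ be the first and last $\sigma_{q,\epsilon}$-factors. They
are respectively a subobject and a quotient of $E$ in $\cA_q$, so
\[
(1-\epsilon)\kappa_0(E)+\epsilon\kappa^-\leq\kappa_\epsilon(F')\leq\kappa_\epsilon(F)
\leq(1-\epsilon)\kappa_0(E)+\epsilon\kappa^+ .
\]
Both bounds tend to $\kappa_0(E)$.
\end{proof}

\subsection{Hyperbolic auto-equivalences}
By results of Mukai and Orlov, see \cite[\S1.4]{OPT}, each auto-equivalence $\alpha$ of
$\D$ acts on $\Z^4$ as the symmetric cube of a matrix $\gamma\in SL_2(\Z)$. That is, it
acts on the vectors $(r^3,r^2s,rs^2,s^3)$ by applying $\gamma$ to $(r,s)$. Every $\gamma$
occurs, since tensoring by $\mathcal O(H)$ and the Fourier--Mukai transform give
generators of $SL_2(\Z)$.

Suppose that $|\operatorname{tr}\gamma|>2$, and let $\lambda=\rho(\gamma)>1$. The slopes
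$s/r$ of the eigenlines of $\gamma$ are conjugate real quadratic irrationals. Let $q$ be
their minimal polynomial. The form $Q(r,s)=r^2q(s/r)$ is a product of linear eigenforms
with reciprocal eigenvalues, so it is $\gamma$-invariant. The vectors
$(r^3,r^2s,rs^2,s^3)$ span $\Q^4$, and $\nu_q$ sends them to $Q(r,s)\cdot(r,s)$. Hence
\[
\nu_q(\alpha E)=\gamma\,\nu_q(E)\qquad\text{and}\qquad Z_{q,0}(\alpha E)=MZ_{q,0}(E)
\]
for all $E$, where $M\in SL_2(\R)$ is conjugate to $\gamma$ in $GL_2(\R)$. In particular
$\alpha$ acts on $\Stab_{\Lambda_q}(\D)$.

\begin{proposition}\label{equivariant}
There is a lift $g=(M,f)\in\GLt$ such that $\alpha\sigma_q=\sigma_q\cdot g$.
\end{proposition}
\begin{proof}
By Theorem \ref{bms} we can write
\[
\alpha\sigma_{q,\epsilon}=\sigma_{p_\epsilon}^{a_\epsilon,b_\epsilon}\cdot g_\epsilon,
\qquad g_\epsilon=(M_\epsilon,f_\epsilon),
\]
with all parameters continuous in $\epsilon>0$. For $\epsilon\geq0$ let
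$W_\epsilon=Z_{q,\epsilon}\circ\alpha^{-1}$. Then
$M_\epsilon W_\epsilon=Z_{p_\epsilon}^{a_\epsilon,b_\epsilon}$ for $\epsilon>0$, and
$MW_0=Z_{q,0}$.

We first show that $g_\epsilon$ converges. Let $V_\epsilon$ be the plane of real
polynomials spanned by $\Re W_\epsilon$ and $\Im W_\epsilon$. As $V_0$ is spanned by $q$
and $xq$, the coefficients of $x^2$ and $x^3$ are coordinates on $V_\epsilon$ for small
$\epsilon\geq0$. So $V_\epsilon$ contains a unique monic quadratic, and its roots are real
and distinct. It also contains a unique cubic with leading term $-x^3$ vanishing at the
midpoint of these roots. Both polynomials depend continuously on $\epsilon\geq0$. They are
$\frac13\Im Z$ and $\Re Z$, where $Z=Z_{p_\epsilon}^{a_\epsilon,b_\epsilon}$ if
$\epsilon>0$ and $Z=Z_{q,0}$ if $\epsilon=0$. Therefore $p_\epsilon\to q$ and
$M_\epsilon W_\epsilon\to MW_0$. Since $W_\epsilon\to W_0$ and $W_0\colon\R^4\to\CC$ is
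surjective, $M_\epsilon\to M$. By path lifting $g_\epsilon$ converges to a lift $g=(M,f)$.

Set $\tau=\alpha\sigma_q\cdot g^{-1}$, which has charge $Z_{q,0}$. Let
$0\neq E\in P_\tau(\phi)$ with $0<\phi\leq1$. Then $\alpha^{-1}E$ is $\sigma_q$-semistable
of phase $f^{-1}(\phi)$. The extreme phases of $E$ in
$\sigma_{p_\epsilon}^{a_\epsilon,b_\epsilon}$ are
$f_\epsilon(\phi^\pm_{\sigma_{q,\epsilon}}(\alpha^{-1}E))$, and these tend to $\phi$ by
Lemma \ref{limit}. For small $\epsilon$ they therefore lie in $(0,n]$, where $n=1$ if
$\phi<1$ and $n=2$ if $\phi=1$. This condition depends only on the heart
$\cA_{p_\epsilon}$, so it also holds in $\sigma_{p_\epsilon,1}$. As
$\sigma_{p_\epsilon,1}\to\sigma_{q,1}$ we deduce that $E\in P_{\sigma_{q,1}}[0,n]$.
Finally $\sigma_{q,1}$ and $\sigma_q$ have the same heart and the same slice $P(1)$, so
\[
E\in P_{\sigma_q}[0,n]\subset P_{\sigma_q}[\phi-1,\phi+1].
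\]
Lemma \ref{rigid} now shows that $\tau=\sigma_q$.
\end{proof}

\begin{theorem}\label{threefold}
Let $\alpha$ be an auto-equivalence of $\D^b(X)$ whose matrix $\gamma$ has spectral radius
$\lambda>1$, and define $q$ as above. Then $\alpha$ preserves the component of $\sigma_q$
in $\Stab_{\Lambda_q}(\D)$. After composing $\alpha$ with a suitable shift we have, on
this component and for all $t\in\R$,
\[
d(\alpha)=d(\overline\alpha)=h_{\sigma_q,t}(\alpha)=\log\lambda,\qquad\text{whereas}\qquad
h_0(\alpha)=3\log\lambda .
\]
The stability condition $\sigma_q$ has no mass--Hom bound, and does not have the support
property for $\Z^4$.
\end{theorem}
\begin{proof}
The component is preserved by Proposition \ref{equivariant}, because $\GLt$ is connected.
Since $M$ has a real eigenvector, $f(\phi_0)=\phi_0+n_0$ for some $\phi_0\in\R$ and
$n_0\in\Z$. Replacing $\alpha$ by $\alpha[-n_0]$ changes neither $q$ nor $\lambda$, so we
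may assume that $f$ fixes $\phi_0$. Then $|f^n(\phi)-\phi|\leq1$ for all $n$ and $\phi$.
The phases of $\alpha^nE$ therefore stay bounded for each $E$, so
$h_{\sigma_q,t}(\alpha)$ is independent of $t$. As $\rho(M^{\pm1})=\lambda$, Lemmas
\ref{split} and \ref{affine} give the first chain of equalities.

The spectral radius of $\alpha$ on $\Z^4$ is $\lambda^3$. So \eqref{ikeda}, applied to
$\sigma_{q,1}$, gives $h_0(\alpha)\geq3\log\lambda$. Equality holds because on an abelian
variety $h_0$ is the logarithm of the numerical spectral radius \cite[\S4]{Yos}.

If $\sigma_q$ had a mass--Hom bound then $h_{\sigma_q,0}(\alpha)=h_0(\alpha)$ by
Proposition \ref{criteria} and Lemma \ref{entropy}. If it had the support property for
$\Z^4$ then $h_{\sigma_q,0}(\alpha)\geq3\log\lambda$ by \eqref{ikeda}. Both conclusions
are false.
\end{proof}

\begin{example}
Take $\gamma=\left(\begin{smallmatrix}3&2\\4&3\end{smallmatrix}\right)$, so that $q=x^2-2$
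and $\lambda=3+2\sqrt2$. The charge of $\sigma_q$ is
\[
-\ch_3+\tfrac13H^2\ch_1+i\left(H\ch_2-6\ch_0\right).
\]
Its kernel is spanned by $e^{\pm\sqrt2H}$. These are the eigenvectors of the symmetric cube
of $\gamma$ with eigenvalues $\lambda^{\pm3}$, which account for the entropy.
\end{example}

\begin{remark}
Moving $\sigma_q$ within its $\GLt$-orbit we can make $M$ diagonal. So $\alpha$ is
pseudo-Anosov in the sense of \cite[Definition 4.1]{DHKK}, with stretch factor $\lambda$.
In contrast to the case of surfaces, the entropy of a pseudo-Anosov auto-equivalence need
not be the logarithm of its stretch factor.
\end{remark}

\end{document}
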